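\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Proj}{\operatorname{Proj}}

\title{An Elementary Proof of the Shannon-McMillan Theorem\\
for AF $C^*$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata's Shannon-McMillan theorem for AF $C^*$-systems is deduced from
the inequality $v\le e^v$ and the extremality of ergodic states.
The argument is self-contained, and it gives $L^1$-convergence and the
existence of the mean entropy at the same time.
\end{abstract}

\section{Introduction}

By the theorem of Shannon and McMillan \cite{sha,mcm}, an ergodic source
of entropy $s$ is concentrated on roughly $e^{ns}$ words of length $n$,
each of probability roughly $e^{-ns}$.
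After work of Hiai and Petz \cite{hp2} and of Neshveyev and St{\o}rmer
\cite{ns} under additional hypotheses, the corresponding statement for all
ergodic states of a quantum spin system was established by
Bjelakovi\'c, Kr\"uger, Siegmund-Schultze and Szko{\l}a \cite{qsm}.
They decompose the state into components ergodic under a sublattice and
apply the classical theorem to abelian subalgebras.
Ogata \cite{og} removed the appeal to the classical theorem and covered
AF $C^*$-systems. In her proof, the variational principle for the pressure
and a convex duality theorem produce projections of small trace that
carry the state. Ky Fan's theorem then replaces them by projections
commuting with the density matrix.

Here we show that one finite-volume inequality, Proposition \ref{vi},
can take the place of all these tools. It is applied directly to the
atypical spectral projection of the density, so no auxiliary projections
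are constructed. It is also linear in the test observable, so it can be
averaged over all positions of a block, and the sublattice decomposition
is not needed. We use no pressure, no ergodic theorem, and no
subadditivity, monotonicity or semicontinuity of entropy.

The closest earlier work is \cite{og}, and we keep its overall plan:
control one tail by a variational estimate and ergodicity, and obtain the
other tail from the mean value. The latter step appears already in
\cite{qsm}. Other ingredients have precedents too.
Cutting an interval into spaced blocks and averaging over their offset is
the usual device in proofs of the variational principle \cite{mis,og}.
Comparison with a density built from a fixed block is familiar from
\cite{hp2} and, classically, from Algoet and Cover \cite{ac}.
Datta \cite{dat} uses averages of a regularized logarithm of a one-site
density for almost i.i.d.\ sources.
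Inequality (\ref{klein}) below is a crude form of Klein's inequality, and
Proposition \ref{erg} is a variant of the standard characterizations of
ergodicity \cite[Theorem 4.3.17]{br}. Both are proved here.
Our contribution is the shortcut obtained by applying the two to the same
spectral projection.

The setting is that of \cite{og}; see also \cite{hp,gn}.
Let $A$ be a unital $C^*$-algebra with a faithful tracial state $\tau$ and
an automorphism $\gamma$ such that $\tau\circ\gamma=\tau$.
To each finite interval $[n,m]\subset\mathbb Z$ is assigned a
finite-dimensional $C^*$-subalgebra $A_{[n,m]}$ containing the unit.
The algebra of a half-line is the one generated by the algebras of its
finite subintervals, and $A_n:=A_{[0,n-1]}$.

\begin{assum}\label{as}
There is an integer $n_0>0$ for which the following hold.
\begin{description}
\item[(i)] $ab=ba$ whenever $a\in A_{(-\infty,0]}$ and
$b\in A_{[n_0,\infty)}$;
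\item[(ii)] $\tau(ab)=\tau(a)\tau(b)$ for all such $a$ and $b$;
\item[(iii)] $A_I\subset A_J$ for intervals $I\subset J$;
\item[(iv)] the algebras $A_{[-k,k]}$, $k\ge1$, have dense union in $A$;
\item[(v)] $\gamma(A_I)=A_{I+1}$ for every finite interval $I$;
\item[(vi)] $\|\frac1n\log D_{\tau|_{A_n}}+\lambda_\tau\|\to0$ for some
real number $\lambda_\tau$.
\end{description}
\end{assum}

Here $D_{\varphi|_{A_n}}\in A_n$ is the density of a state $\varphi$ with
respect to the trace $\Tr_{A_n}$ that equals $1$ on minimal projections.
Since $\tau$ is a faithful trace, $D_{\tau|_{A_n}}$ is invertible and
central in $A_n$. Given a state $\omega$ on $A$, we put
\[
D_n:=D_{\omega|_{A_n}},\qquad \rho_n:=D_nD_{\tau|_{A_n}}^{-1},
\]
so that $\rho_n\ge0$ and $\omega(x)=\tau(\rho_nx)$ for $x\in A_n$.
In the functional calculus we set $\log0:=0$. This is harmless, as
$\omega$ vanishes on the common kernel projection of $D_n$ and $\rho_n$.
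The von Neumann entropy is $S(\omega|_{A_n})=-\omega(\log D_n)$.
A state is \emph{$\gamma$-ergodic} if it is an extreme point of the set of
$\gamma$-invariant states.

The proof rests on two statements, both verified in Section \ref{tools}.
The first is the finite-volume inequality.

\begin{prop}\label{vi}
Let $\omega$ be a state on $A$, let $m\le n$, and let $a\in A_m$ be
self-adjoint with $\tau(e^a)=1$. Every spectral projection $q$ of $\rho_n$
satisfies
\[
\frac1{m+n_0}\sum_{i=0}^{n-m}\omega\bigl(q\gamma^i(a)\bigr)
\le\omega(q\log\rho_n)+1 .
\]
\end{prop}

The second says that inserting such a projection into an ergodic state
only rescales its space averages.

\begin{prop}\label{erg}
Let $\omega$ be $\gamma$-ergodic and, for each $n$, let $q_n$ be a spectral
projection of $\rho_n$. For every $a\in A$,
\[
\frac1n\sum_{i=0}^{n-1}\omega\bigl(q_n\gamma^i(a)\bigr)
-\omega(q_n)\omega(a)\longrightarrow0\qquad(n\to\infty).
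\]
\end{prop}

From these we obtain the main theorem of \cite{og}, together with
convergence in $L^1$.

\begin{thm}\label{main}
Suppose that Assumption \ref{as} holds and that $\omega$ is
$\gamma$-ergodic. Then the limit
$s=s(\omega):=\lim_n\frac1nS(\omega|_{A_n})$ exists, and
\begin{equation}\label{L1}
\lim_{n\to\infty}\omega\Bigl(\Bigl|-\frac1n\log D_n-s\Bigr|\Bigr)=0 .
\end{equation}
Moreover, given $\delta>0$, one can find projections $p_n\in A_n$ with the
following properties:
\begin{description}
\item[(i)] $\omega(p_n)\to1$ as $n\to\infty$;
\item[(ii)] $e^{-n(s+\delta)}\le\omega(f)\le e^{-n(s-\delta)}$ for each
minimal projection $f$ of $A_n$ under $p_n$;
\item[(iii)] $e^{n(s-\delta)}\le\Tr_{A_n}p_n\le e^{n(s+\delta)}$ for all
sufficiently large $n$.
\end{description}
\end{thm}

\section{Shannon-McMillan Theorem}\label{sm}

Fix a $\gamma$-ergodic state $\omega$, let $z_n$ be the support projection
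of $D_n$, and set
\[
I_n:=-\frac1n\log D_n,\qquad K_n:=\frac1n\log\rho_n,\qquad
h:=\limsup_{n\to\infty}\omega(K_n).
\]
The elements $z_n$, $I_n$, $K_n$ commute, $\omega(z_n)=1$, and
Assumption \ref{as} (vi) gives
\begin{equation}\label{IK}
\varepsilon_n:=\|z_n(I_n+K_n-\lambda_\tau)\|\longrightarrow0 .
\end{equation}
The number $h$ is finite. Indeed,
$\omega(K_n)\le\lambda_\tau+\varepsilon_n$ because $I_n\ge0$, while
$n\,\omega(K_n)=\tau(\rho_n\log\rho_n)\ge0$ because $t\log t\ge t-1$.
We write $x_+$ for the positive part of a self-adjoint element $x$, and
$\Proj[\,\cdot\,]$ for spectral projections.

\begin{lem}\label{tail}
$\displaystyle\lim_{n\to\infty}\omega\bigl((h-K_n)_+\bigr)=0$.
\end{lem}

\begin{proof}
Fix $m$ and take $a:=\log\frac{1+\rho_m}{2}\in A_m$. Then $\tau(e^a)=1$ and
\[
\omega(a)=\tau\Bigl(\rho_m\log\frac{1+\rho_m}2\Bigr)
\ge m\,\omega(K_m)-\log2 .
\]
Let $q_n:=\Proj[K_n<h]$, which is a spectral projection of $\rho_n$.
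Apply Proposition \ref{vi} and then Proposition \ref{erg}, whose sums
differ by $m-1$ bounded terms. As $n\to\infty$, we get
\[
\omega(q_nK_n)
\ge\frac1{n(m+n_0)}\sum_{i=0}^{n-m}\omega\bigl(q_n\gamma^i(a)\bigr)-\frac1n
=\omega(q_n)\frac{\omega(a)}{m+n_0}+o(1).
\]
Since $(h-K_n)_+=q_n(h-K_n)$ and $0\le\omega(q_n)\le1$, it follows that
\[
\limsup_{n\to\infty}\omega\bigl((h-K_n)_+\bigr)
\le\Bigl|h-\frac{m\,\omega(K_m)-\log2}{m+n_0}\Bigr| .
\]
Now let $m\to\infty$ along a sequence on which $\omega(K_m)\to h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the identity
\[
\omega(|K_n-h|)=2\,\omega\bigl((h-K_n)_+\bigr)+\bigl(\omega(K_n)-h\bigr),
\]
the first term on the right tends to $0$ by Lemma \ref{tail}, and the
second has upper limit $0$ by the definition of $h$.
Hence $\omega(|K_n-h|)\to0$. With $s:=\lambda_\tau-h$, (\ref{IK}) yields
\[
\omega(|I_n-s|)\le\omega(|K_n-h|)+\varepsilon_n\longrightarrow0 .
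\]
In particular $\frac1nS(\omega|_{A_n})=\omega(I_n)\to s$, and (\ref{L1})
is proved.

Put $p_n:=\Proj[\,e^{-n(s+\delta/2)}\le D_n\le e^{-n(s-\delta/2)}\,]$.
Then $z_n-p_n\le\frac2\delta|I_n-s|$, so (\ref{L1}) implies (i).
For any projection $f\le p_n$ in $A_n$, we have
$\omega(f)=\Tr_{A_n}(D_np_nf)$ and therefore
\[
e^{-n(s+\delta/2)}\Tr_{A_n}f\le\omega(f)\le e^{-n(s-\delta/2)}\Tr_{A_n}f .
\]
For minimal $f$ this gives (ii). For $f=p_n$ it gives (iii) as soon as
$\omega(p_n)\ge e^{-n\delta/2}$, which by (i) holds for large $n$.
\end{proof}

\section{Variational inequality and ergodicity}\label{tools}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition \ref{vi}]
Let $x\in A_n$ be self-adjoint and let $t>0$. The inequality $v\le e^v$
and the functional calculus of $x$ give $t(x-\log t)\le e^x$.
Write $\rho_nq=\sum_t t f_t$, where $t$ runs over the positive eigenvalues
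of $\rho_n$ whose spectral projections $f_t$ lie under $q$.
As $\tau$ is a trace, each functional $\tau(f_t\,\cdot\,)$ is positive, so
\begin{equation}\label{klein}
\omega(qx)-\omega(q\log\rho_n)
=\sum_t\tau\bigl(f_t\,t(x-\log t)\bigr)
\le\sum_t\tau(f_te^x)\le\tau(e^x).
\end{equation}

For each residue $r$ modulo $m+n_0$, let $x_r\in A_n$ be the sum of the
$\gamma^i(a)$ with $0\le i\le n-m$ and $i\equiv r$ (an empty sum is $0$).
If $\gamma^j(a)$ is one of these terms, then it lies in $A_{[j,\infty)}$,
and all the terms preceding it lie in $A_{(-\infty,j-n_0]}$.
By the translates of Assumption \ref{as} (i) and (ii), the terms commute and,
by induction on their number,
\[
\tau(e^{x_r})=\prod_i\tau\bigl(\gamma^i(e^a)\bigr)=1 .
\]
Thus (\ref{klein}) gives $\omega(qx_r)\le\omega(q\log\rho_n)+1$.
Averaging over the $m+n_0$ residues proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{erg}]
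The linear functionals
\[
\psi_n(x):=\frac1n\sum_{i=0}^{n-1}\omega\bigl(q_n\gamma^i(x)\bigr),
\qquad x\in A,
\]
have norm at most $1$, and $\psi_n(1)=\omega(q_n)$.
By weak$^*$ compactness, it is enough to show that each weak$^*$ cluster
point $\psi$ of $(\psi_n)$ equals $\psi(1)\omega$.

Since $\|\psi_n\circ\gamma-\psi_n\|\le2/n$, the functional $\psi$ is
$\gamma$-invariant. Since $0\le\rho_nq_n\le\rho_n$, we have
$0\le\omega(q_ny)\le\omega(y)$ for all positive $y\in A_n$.
If $x\in A_{[-k,k]}$ is positive, this applies to $y=\gamma^i(x)$ for all
but at most $2k$ of the indices $0\le i<n$, and hence
$0\le\psi(x)\le\omega(x)$. Such elements are dense in the positive cone of
$A$ by Assumption \ref{as} (iv).
So $\omega$ is the sum of the positive invariant functionals $\psi$ and
$\omega-\psi$, and its extremality forces $\psi=\psi(1)\omega$.
\end{proof}

\end{document}
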